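\documentclass[reqno,10pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{{\mathcal A}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{Cap}
\let\O=\Omega
\newcommand{\res}{\mathop{\hbox{\vrule height 7pt width .5pt depth 0pt
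\vrule height .5pt width 6pt depth 0pt}}\nolimits}
\def\p{\partial}

\title[Mountain pass critical points of the Ambrosio-Tortorelli functional]{Mountain pass critical points of the Ambrosio-Tortorelli functional and Griffith's critical crack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the saddle points of the Ambrosio-Tortorelli functional that separate the uncracked state from states of lower energy. In every dimension, for all smooth nonconstant boundary data and all sufficiently large loads, the mountain pass level is attained by critical points of Morse index one. We prove that their energies converge, as $\e\to0$, to the Mumford-Shah energy of their limit. This limit is a critical point of the Mumford-Shah functional for both inner and outer variations, so that the Neumann condition holds on the crack. As the load grows, the rescaled crack converges to Griffith's penny-shaped crack. In dimension $N\geq3$, for affine data on a star-shaped domain, we also show that any limit of arbitrary critical points is either uncracked or has a crack of larger area than Griffith's.
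\end{abstract}

\maketitle

\section{Introduction}

Let $\O\subset\R^N$, $N\geq2$, be a bounded connected open set of class $\C^{3,1}$, and let $g\in\C^{3,\alpha}(\p\O)$ be nonconstant. We denote by $h$ the harmonic extension of $g$, normalized by $\max_{\overline\O}|\nabla h|=1$, and we prescribe the Dirichlet data $\lambda g$, where $\lambda>0$ is the {\it load}. Given parameters $0<\eta_\e\ll\e$, the {\it Ambrosio-Tortorelli functional} is
\begin{equation}\label{defAT}
AT_\e(u,v):=\int_\O(\eta_\e+v^2)|\nabla u|^2\dd x+\int_\O\Big(\e|\nabla v|^2+\frac{(1-v)^2}{4\e}\Big)\dd x\,,
\end{equation}
defined on the set $\A_{\lambda g}(\O)$ of pairs $(u,v)\in H^1(\O)\times[H^1(\O)\cap L^\infty(\O)]$ equal to $(\lambda g,1)$ on $\p\O$. Its second integral is called the phase-field energy. As $\e\to0$, $AT_\e$ $\Gamma$-converges \cite{AT,Braides} to the {\it Mumford-Shah functional}
$$MS(u):=\int_\O|\nabla u|^2\dd x+\HH^{N-1}(\widehat J_u)\,,\qquad \widehat J_u:=J_u\cup\big(\p\O\cap\{u\neq\lambda g\}\big)\,,$$
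which is the scalar version of the energy of brittle fracture \cite{FM}.

Algorithms for \eqref{defAT} produce critical points rather than minimizers \cite{BFM}, and $\Gamma$-convergence does not describe their limits. The one-dimensional case is treated in \cite{FLS,Le,BMR1D}. In any dimension, Babadjian, Millot and Rodiac \cite{BMR} proved that a limit $u_*$ of critical points $(u_\e,v_\e)$ is stationary for inner variations of $MS$, {\it assuming} that
\begin{equation}\label{hyp}
AT_\e(u_\e,v_\e)\to MS(u_*)\,.
\end{equation}
In the plane, Babadjian, Rakovsky and Rodiac \cite{BRR} showed that it is enough to assume the convergence of the phase-field energy. Two questions remain after these works. The first is to know when \eqref{hyp} holds for non-minimizing solutions. The second, stated as an open problem in both papers, is whether $u_*$ satisfies the Neumann condition on its jump set.

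We answer both questions, at large loads, for the mountain pass critical points. These are the solutions with which fracture theory started. Griffith \cite{Griffith}, and Sack \cite{Sack} in three dimensions, obtained the size of the critical crack by {\it maximizing} the energy over a family of flat cracks. The critical crack is thus a saddle point, and its energy is the barrier that a sound body has to overcome in order to break. We recover this object from the phase-field equations, with no assumption on the shape of the crack.

\subsection{Critical points and the mountain pass level}

A critical point of $AT_\e$ is a weak solution in $\A_{\lambda g}(\O)$ of
\begin{equation}\label{PDE}
\dive\big((\eta_\e+v^2)\nabla u\big)=0\,,\qquad -\e\Delta v+\frac{v-1}{4\e}+v|\nabla u|^2=0\quad\text{in }\O\,.
\end{equation}
By \cite[Theorem 1.1 and Lemma 3.1]{BMR}, it is smooth in $\O$, of class $\C^3$ up to the boundary, and satisfies $0\leq v\leq1$ and $|u|\leq\lambda\|g\|_\infty$. Its {\it Morse index} is the largest dimension of a subspace of $[\C_c^\infty(\O)]^2$ on which the second variation is negative definite. For the limit functional, we follow \cite{BMR}.

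\begin{definition}\label{defcrit}
{\rm A function $u\in SBV^2(\O)$ is a {\it critical point of $MS$} if
\begin{equation}\label{outer}
\int_\O\nabla u\cdot\nabla\phi\dd x=0
\end{equation}
for every $\phi\in SBV^2(\O)$ whose extension by zero jumps only on $\widehat J_u$, and if
\begin{multline}\label{inner}
\int_\O\big(|\nabla u|^2{\rm Id}-2\nabla u\otimes\nabla u\big):DX\dd x+\int_{\widehat J_u}({\rm Id}-\nu_u\otimes\nu_u):DX\dd\HH^{N-1}\\
=-2\lambda\int_{\p\O}(\nabla u\cdot\nu_\O)(X\cdot\nabla_\tau g)\dd\HH^{N-1}
\end{multline}
for every $X\in\C^1_c(\R^N;\R^N)$ tangent to $\p\O$.}
\end{definition}

Condition \eqref{inner} is the one derived from \eqref{hyp} in \cite[Theorem 1.2]{BMR}. Condition \eqref{outer} is the weak form of the Neumann condition.

At load $\lambda$, a critical crack has size $\lambda^{-2}$ and energy $\lambda^{2-2N}$. We call {\it admissible path} a map from $[0,1]$ to $\A_{\lambda g}(\O)\cap\{0\leq v\leq1\}$, continuous in $[H^1(\O)]^2$, which starts at the sound state $(\lambda h,1)$ and ends at a pair of energy at most $MS(\lambda h)-\lambda^{2-2N}$. The {\it mountain pass level} is
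$$m_{\e,\lambda}:=\inf\Big\{\max_{s\in[0,1]}AT_\e(u_s,v_s):\ (u_s,v_s)\text{ is an admissible path}\Big\}\,.$$

\subsection{Griffith's crack}

Write $x=(x',x_N)$, and set
$$\kappa:=\frac{\Gamma(\frac{N-1}2)}{\sqrt\pi\,\Gamma(\frac N2)}\,,\qquad D_R:=\{|x'|\leq R\,,\ x_N=0\}\,.$$
Let $w_R$ be odd in $x_N$, and equal in $\{x_N>0\}$ to the Poisson extension of $\kappa(R^2-|x'|^2)_+^{1/2}$. It is classical that $\p_Nw_R=-1$ on $D_R$ (see \cite{Getoor}). Hence $x_N+w_R$ is the equilibrium displacement of an infinite body under unit load, cut along $D_R$. The released elastic energy is $\int|\nabla w_R|^2\dd x=\kappa\omega_NR^N$, where $\omega_k$ denotes the volume of the unit ball of $\R^k$. The balance $\omega_{N-1}R^{N-1}-\kappa\omega_NR^N$ is maximal at
$$R_*:=\frac{\Gamma(\frac N2)^2}{\Gamma(\frac{N-1}2)^2}\,,$$
which equals $1/\pi$ for $N=2$ and $\pi/4$ for $N=3$. We set $w_*:=w_{R_*}$ and
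$$A_*:=\omega_{N-1}R_*^{N-1}\,,\qquad E_*:=\kappa\omega_NR_*^N=\frac{N-1}NA_*\,,\qquad B_*:=A_*-E_*=\frac{A_*}N\,.$$

\subsection{Main results}

Our first theorem describes the limit $\e\to0$ at a fixed load. The convergence of energies is part of its conclusion.

\begin{theorem}\label{thm1}
There exists $\lambda_0$ such that the following holds for every $\lambda\geq\lambda_0$. For all small $\e>0$, the infimum defining $m_{\e,\lambda}$ is attained, and there is a set $\K_{\e,\lambda}$ of critical points of $AT_\e$, of energy $m_{\e,\lambda}$ and Morse index one, which is met by every optimal path. If $(u_\e,v_\e)\in\K_{\e,\lambda}$ and $\e\to0$, then, up to a subsequence, $u_\e\to u_\lambda$ in $L^2(\O)$, where $u_\lambda\in SBV^2(\O)\cap L^\infty(\O)$ has the following properties.
\begin{itemize}
\item[\it (i)] The energies converge: $AT_\e(u_\e,v_\e)\to MS(u_\lambda)$.
\item[\it (ii)] $u_\lambda$ is a critical point of $MS$ in the sense of Definition \ref{defcrit}, and it is not a local minimizer.
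\item[\it (iii)] $\HH^{N-1}(\O\cap\overline{J_{u_\lambda}}\setminus J_{u_\lambda})=0$, and $\O\cap\overline{J_{u_\lambda}}$ is a $\C^{1,1/4}$ hypersurface outside a relatively closed $\HH^{N-1}$-null set.
\end{itemize}
\end{theorem}

The second theorem identifies the barrier and the crack.

\begin{theorem}\label{thm2}
As $\lambda\to\infty$, the functions $u_\lambda$ of Theorem \ref{thm1} satisfy
$$MS(u_\lambda)=MS(\lambda h)+\big(B_*+o(1)\big)\lambda^{2-2N}\,.$$
There are points $x_\lambda\in\O$ with $|\nabla h(x_\lambda)|\to1$ and $\lambda^2\dist(x_\lambda,\p\O)\to\infty$, and rotations $Q_\lambda$ sending $e_N$ to the direction of $\nabla h(x_\lambda)$, such that the functions
$$z_\lambda(x):=\lambda\,(u_\lambda-\lambda h)(x_\lambda+\lambda^{-2}Q_\lambda x)\,,$$
extended by zero, satisfy $\nabla z_\lambda\to\nabla w_*$ in $L^2(\R^N)$ and $\HH^{N-1}\res J_{z_\lambda}\to\HH^{N-1}\res D_{R_*}$ narrowly.
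\end{theorem}

The last theorem applies to {\it all} critical points and all loads, with no assumption on their energy. It says that the phase-field model has no equilibrium crack smaller than Griffith's.

\begin{theorem}\label{thm3}
Assume that $N\geq3$, that $\O$ is star-shaped and that $g(x)=x_N$. Let $\lambda>0$, and let $(u_\e,v_\e)$ be critical points of $AT_\e$ with $\e\to0$. Up to a subsequence, $u_\e\to u_*\in SBV^2(\O)$ in $L^2(\O)$, and one of the following holds:
\begin{itemize}
\item[\it (a)] $u_*=\lambda x_N$, the phase-field energy tends to zero, and \eqref{hyp} holds;
\item[\it (b)] $\HH^{N-1}(\widehat J_{u_*})>A_*\lambda^{2-2N}$.
\end{itemize}
Moreover, there is $\gamma>0$ with the following property for $\lambda$ large. In case {\it (b)}, if the phase-field energy is at most $(A_*+\gamma)\lambda^{2-2N}$, then $AT_\e(u_\e,v_\e)\geq m_{\e,\lambda}$ for small $\e$, with equality only if $(u_\e,v_\e)\in\K_{\e,\lambda}$.
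\end{theorem}

\begin{remark}
{\rm By Theorem \ref{thm2}, the constant $A_*$ in {\it (b)} is optimal for every such $\O$. On the other hand, we do not settle the problem of \cite{BMR,BRR} in full generality. Whether \eqref{outer} holds for every limit of critical points satisfying \eqref{hyp} remains open, and so does the behavior of mountain pass solutions when $\lambda<\lambda_0$.}
\end{remark}

For local minimizers, statements of this type follow from the argument of Kohn and Sternberg \cite{KS}. For saddle points, the abstract result of Jerrard and Sternberg \cite{JS} yields critical points at the right level, but it does not identify their limit. For the Allen-Cahn energy, the limit is identified \cite{Guaraco,DPP} through the compactness theory of Hutchinson and Tonegawa \cite{HT}. This theory rests on a monotonicity formula, and we know of no counterpart for \eqref{defAT}. Nucleation barriers for the Cahn-Hilliard energy are studied in \cite{GW}.

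\subsection{Ideas of the convergence proof}

We avoid the analysis of general solutions of \eqref{PDE} by showing that mountain pass solutions are local minimizers of another functional.

After rescaling, every nearly optimal path has to pass close to a copy of Griffith's crack, in a topology strong enough to control second inner variations. We construct a deformation $\Psi_t$ along which the energy of {\it every} configuration in this neighborhood is uniformly concave in $t$. It dilates the crack within its plane and does not stretch the normal direction. This choice cancels the positive residual term found in \cite[Theorem 1.3]{BMR}, which would destroy the concavity when $N=2$.

Let $\F$ be the rescaled energy and $P$ its derivative along $\Psi_t$. The mountain pass level turns out to be the minimum of $\F$ on the Nehari type set $\{P=0\}$. Concavity implies that minimizers on this set minimize $\F+CP^2$ on a neighborhood whose size does not depend on $\e$. We deduce from this that they are critical, that no energy is lost as $\e\to0$, and that the limit is minimal in the same sense. The Neumann condition and the regularity follow from this last property.

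The paper is organized as follows. Notation is fixed in Section \ref{sec2}. In Section \ref{sec3}, we prove the compactness of small cracks that release an almost maximal amount of energy. The deformation is studied in Section \ref{sec4}. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec5}, and Theorem \ref{thm3} in Section \ref{sec6}. The appendix identifies the optimal crack in $\R^N$.

\section{Notation and preliminaries}\label{sec2}

\subsection{Functional spaces}

We refer to \cite{AFP} for $SBV$ and $GSBV$ functions. The symbol $\nabla w$ always denotes the approximate gradient, $D^jw$ is the jump part of $Dw$, and $T_Mw$ is the truncation of $w$ at the levels $\pm M$. We set $N':=N/(N-1)$ and
$$E(w):=\int_{\R^N}|\nabla w|^2\dd x\,,\quad A(w):=\HH^{N-1}(J_w)\,,\quad \mu_w:=|\nabla w|^2\LL^N+\HH^{N-1}\res J_w\,.$$
The set $\X:=\{w\in GSBV(\R^N):E(w)+A(w)<\infty\}$ is a vector space \cite[Proposition 2.3]{DFT}. For a finite measure, $\|\cdot\|_*$ is the dual of the bounded Lipschitz norm.

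We use the Poincar\'e inequality of \cite[Theorem 4.14]{AFP}, which extends to $\X$ by truncation. There is $q>2$ such that, if $B$ is a ball and $\HH^{N-1}(J_w\cap B)^{N'}\leq c_N|B|$, then a median $m$ of $w$ in $B$ satisfies
\begin{equation}\label{poincare}
\|w-m\|_{L^q(B\setminus\omega)}\leq C_B\|\nabla w\|_{L^2(B)}\quad\text{for a set $\omega$ with}\quad|\omega|\leq C_N\HH^{N-1}(J_w\cap B)^{N'}\,,
\end{equation}
where $C_B$ depends only on $N$ and on the radius.

\subsection{Scaling}

Set $\O_\lambda:=\lambda^2\O$, $h_\lambda(x):=\lambda^2h(\lambda^{-2}x)$ and $b:=\nabla h_\lambda$. The field $b$ is divergence free, $|b|\leq1$, and $|Db|+|D^2b|\leq C\lambda^{-2}$ for $\lambda\geq1$. The change of variables $(u,v)\mapsto(\lambda u(\lambda^{-2}\cdot),v(\lambda^{-2}\cdot))$ multiplies the energies by $\lambda^{2N-2}$. It turns the boundary data into $h_\lambda$, and $\e$ into $\lambda^2\e$. From now on we work in $\O_\lambda$, we write $\e$ again for the new parameter, and we set $a:=\eta_\e+v^2$.

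\subsection{The lower bound}

\begin{lemma}\label{lemAT}
Fix $\lambda$, and let $(u_\e,v_\e)\in\A_{h_\lambda}(\O_\lambda)$ have bounded energy, with $0\leq v_\e\leq1$ and $u_\e$ uniformly bounded. Up to a subsequence, $u_\e\to u\in SBV^2(\O_\lambda)$ in $L^2$, $\sqrt a\nabla u_\e\wto\nabla u$ in $L^2$, and $\e\nabla v_\e\otimes\nabla v_\e$ and $(1-v_\e)^2/(4\e)$ converge weakly* to measures $\Pi$ and $W$. Their densities $\pi$ and $\theta$ with respect to $\HH^{N-1}\res\widehat J_u$ satisfy
\begin{equation}\label{MM}
4\,\theta\ \pi\nu_u\cdot\nu_u\geq1\,.
\end{equation}
If $s:=(\tr\Pi+W)(\R^N)-\HH^{N-1}(\widehat J_u)$, then $s\geq0$ and, in total variation,
\begin{equation}\label{MMstab}
\big\|\Pi-\tfrac12\nu_u\otimes\nu_u\HH^{N-1}\res\widehat J_u\big\|+\big\|W-\tfrac12\HH^{N-1}\res\widehat J_u\big\|\leq C\Big(s+\sqrt{s\,\HH^{N-1}(\widehat J_u)}\Big)\,.
\end{equation}
\end{lemma}

\begin{proof}
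For the compactness, see \cite[Proposition 4.1]{BMR}. Extend the pairs across $\p\O_\lambda$ by a fixed smooth pair with $v=1$. The slicing proof of the lower bound \cite{AT,Braides}, with $\e$ replaced by $\sigma\e$, gives
$$\liminf_{\e\to0}\int_O\Big(\sigma\e|\p_\zeta v_\e|^2+\frac{(1-v_\e)^2}{4\sigma\e}\Big)\dd x\geq\int_{\widehat J_u\cap O}|\nu_u\cdot\zeta|\dd\HH^{N-1}$$
for all $\sigma>0$, unit vectors $\zeta$ and open sets $O$. Hence $\sigma\pi\zeta\cdot\zeta+\theta/\sigma\geq|\nu_u\cdot\zeta|$ a.e., and \eqref{MM} follows.

Put $\pi_\nu:=\pi\nu_u\cdot\nu_u$. The number $s$ is the sum of the mass of the singular parts and of the integrals of $\tr\pi-\pi_\nu\geq0$ and $\pi_\nu+\theta-1\geq(\sqrt{\pi_\nu}-\sqrt\theta)^2$. Since $\pi$ is a nonnegative matrix, \eqref{MMstab} follows from the Cauchy-Schwarz inequality.
\end{proof}

\section{Compactness results}\label{sec3}

\subsection{The dipole moment}

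The next lemma shows that a divergence free field interacts with $\nabla w$ only where the energy of $w$ concentrates.

\begin{lemma}\label{lemloc}
Let $\Lambda>0$, and let $G$ be $\R^N$, or $\O_\lambda$ with $\lambda$ large in terms of $\Lambda$. Let $w\in\X$ vanish outside $G$, with $E(w)+A(w)\leq\Lambda$. For every $\delta\in(0,1)$, there is a set $Z\subset G$ such that
\begin{equation}\label{loc1}
\Big|\int_Gc\cdot\nabla w\dd x\Big|\leq C\delta\|c\|_\infty+C\|c\|_{L^2(Z)}
\end{equation}
for all divergence free $c\in\C^1_c(\overline G;\R^N)$, and
\begin{equation}\label{loc2}
|Z\cap F|\leq C_\delta\sup_{x\in F}\mu_w(B_\ell(x))^\beta\quad\text{for all Borel sets }F\,.
\end{equation}
The constants $C,\ell,\beta>0$ depend only on $N$ and $\Lambda$, and $C_\delta$ depends also on $\delta$.
\end{lemma}

\begin{proof}
Let $\{\chi_i\}$ be a periodic smooth partition of unity subordinate to balls $B_\rho(x_i)$, where $\rho$ is so large that \eqref{poincare} holds in each $B_i:=B_{2\rho}(x_i)$, with a median $m_i$. The measure of the exceptional sets is bounded independently of $\rho$. Increasing $\rho$, we thus have $|m_i-m_j|^2\leq C\mu_w(B_i\cup B_j)$ whenever $B_\rho(x_i)$ meets $B_\rho(x_j)$. If $B_\rho(x_i)\not\subset G$, then $w$ vanishes on a fixed fraction of $B_i$. In this case $|m_i|^2\leq C\mu_w(B_i)$, and we replace $m_i$ by $0$.

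The smooth function $\phi:=\sum m_i\chi_i$ vanishes outside $G$, and $\|\nabla\phi\|_{L^2}\leq C$. Set $z:=w-\phi$ and $Z:=\{|z|>\delta\}$. By \eqref{poincare} and Chebyshev's inequality,
$$|Z\cap B_\rho(x_i)|\leq C_\delta\,\mu_w(B_{4\rho}(x_i))^{1+\beta}\,,\qquad 1+\beta:=\min\{q/2,N'\}\,.$$
Summing over the balls that meet $F$ gives \eqref{loc2} with $\ell=5\rho$. Finally, $\int c\cdot\nabla\phi\dd x=0$, the Gauss-Green formula gives $|\int c\cdot\nabla T_\delta z\dd x|\leq2\delta A(w)\|c\|_\infty$, and $\nabla z-\nabla T_\delta z$ vanishes outside $Z$. This proves \eqref{loc1}.
\end{proof}

For $e\in\R^N$, fix a divergence free field $c_e\in\C_c^\infty(B_2;\R^N)$, linear in $e$ and equal to $e$ in $B_1$. By Lemma \ref{lemloc}, the limit
$$I_e(w):=-\lim_{L\to\infty}\int c_e(x/L)\cdot\nabla w\dd x$$
exists for every $w\in\X$, and it depends neither on the choice of $c_e$ nor on the origin. We use $-I_e(w)$ as the meaning of $\int e\cdot\nabla w\dd x$. Then \eqref{loc1} extends to fields that are constant near infinity. If $w\in SBV_{\rm loc}(\R^N)$ and $D^jw$ is finite, then
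\begin{equation}\label{dipole}
I_e(w)=e\cdot D^jw(\R^N)\,.
\end{equation}
Lemma \ref{lemloc} and scaling show that there is a smallest constant $C_*<\infty$ such that
\begin{equation}\label{iso}
I_e(w)^2\leq C_*\,E(w)A(w)^{N'}\qquad\text{for all }w\in\X\text{ and }|e|=1\,.
\end{equation}
We call $w$ an {\it extremal} for $e$ if equality holds and $I_e(w)\neq0$.

\subsection{Concentration}

We need a compactness statement that requires no bound on the functions. It is a variant of a theorem of Friedrich \cite{Friedrich}.

\begin{lemma}\label{lemclos}
Let $w_k\in\X$ with $E(w_k)+A(w_k)$ bounded. Up to a subsequence, there is $w\in\X$ such that $\nabla w_k\wto\nabla w$ in $L^2$ and, for every seminorm $\psi$ and every open set $O$,
\begin{equation}\label{lsc}
\int_{J_w\cap O}\psi(\nu_w)\dd\HH^{N-1}\leq\liminf_{k\to\infty}\int_{J_{w_k}\cap O}\psi(\nu_{w_k})\dd\HH^{N-1}\,.
\end{equation}
\end{lemma}

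\begin{proof}
We may assume that $\nabla w_k\wto\xi$ and that $\mu_{w_k}$ converges weakly* to some $\mu$. Enumerate the balls $B^j$ with rational center and radius, and let $m_k^j$ be a median of $w_k$ in $B^j$. We apply Ambrosio's theorem \cite[Theorems 4.7, 4.8 and 5.22]{AFP} to the truncations of $w_k-m^j_k$. Along a subsequence, $w_k-m_k^j$ converges a.e.\ to a function $w^j$ with values in $[-\infty,\infty]$, and each $T_Mw^j$ belongs to $SBV_{\rm loc}$ and satisfies \eqref{lsc}. Moreover $\nabla w^j=\xi$ on $P^j:=\{|w^j|<\infty\}$. Letting $M\to\infty$ in $|T_Mw^j|/M$, we see that ${\bf 1}_{P^j}$ satisfies \eqref{lsc} as well.

Up to null sets, two of the sets $P^j$ are equal or disjoint. They cover almost all of $\R^N$, by \eqref{poincare} and because $\mu(B_r(x))=o(r^{N-1})$ at a.e.\ $x$. Discard repetitions and set $w:=w^j$ on $P^j$. Inequality \eqref{lsc} is local, so it holds for the union of all the sets $\p^*P^j$ and $J_{T_Mw^j}$. In particular, the perimeters of the $P^j$ are summable. Hence $w\in\X$, and $J_w$ is contained in this union.
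\end{proof}

\begin{proposition}\label{propconc}
Let either $(G_k,b_k)=(\R^N,e_N)$, or $(G_k,b_k)=(\O_{\lambda_k},\nabla h_{\lambda_k})$ with $\lambda_k\to\infty$. Let $w_k\in\X$ vanish outside $G_k$, and assume that $E(w_k)$, $A(w_k)$ and $-\int b_k\cdot\nabla w_k\dd x$ have finite limits $\bar E$, $\bar A$ and $\bar I$. Then
$$\bar I^2\leq C_*\bar E\bar A^{N'}\,.$$
If equality holds and $\bar I\neq0$, then, up to a subsequence, there are $y_k\in\overline{G_k}$ such that $b_k(y_k)$ tends to a unit vector $e$, and an extremal $w$ for $e$ such that $A(w)=\bar A$, $I_e(w)=\bar I$, $\nabla w_k(y_k+\cdot)\to\nabla w$ strongly in $L^2$, and \eqref{lsc} holds for $w_k(y_k+\cdot)$. In particular, extremals exist.
\end{proposition}

\begin{proof}
We use the concentration-compactness method of Lions \cite{Lions}. Selecting balls of almost maximal mass one after the other, we find, along a subsequence, at most countably many sequences $y^l_k\in\overline{G_k}$ whose mutual distances diverge, and such that
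\begin{equation}\label{vanish}
\lim_{n\to\infty}\lim_{L\to\infty}\limsup_{k\to\infty}\ \sup\Big\{\mu_{w_k}(B_\ell(x)):x\notin\bigcup_{l\leq n}B_L(y^l_k)\Big\}=0\,.
\end{equation}
We may assume that $b_k(y^l_k)\to e^l$, where $|e^l|\leq1$. Let $w^l$ be given by Lemma \ref{lemclos} for $w_k(y_k^l+\cdot)$. Then $\sum E(w^l)\leq\bar E$ and $\sum A(w^l)\leq\bar A$.

The field $b_k-\sum_{l\leq n}c_{e^l}((\cdot-y^l_k)/L)$ is divergence free. For large $k$ it is bounded independently of $n$ and $L$, and it tends to zero uniformly on the balls $B_L(y_k^l)$. We apply Lemma \ref{lemloc} to it, and let successively $k$, $L$, $n\to\infty$ and $\delta\to0$. In view of \eqref{vanish}, we obtain $\bar I=\sum I_{e^l}(w^l)$. Therefore
$$|\bar I|\leq\sum_l|e^l|\big(C_*E(w^l)A(w^l)^{N'}\big)^{1/2}\leq\Big(C_*\bar E\sum_lA(w^l)^{N'}\Big)^{1/2}\leq\big(C_*\bar E\bar A^{N'}\big)^{1/2}\,.$$
Since $N'>1$, equality with $\bar I\ne0$ forces one of the $w^l$ to be an extremal with $|e^l|=1$, $A(w^l)=\bar A$ and $E(w^l)=\bar E$. The last identity gives the strong convergence.
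\end{proof}

The extremals are the following ones. As we know of no published reference, a complete proof is given in the appendix.

\begin{proposition}\label{proppenny}
Up to translations and additive constants, the extremals for $e_N$ are the nonzero multiples of the functions $w_R$. In particular, $C_*A_*^{N'}=E_*$.
\end{proposition}

\section{The energy near Griffith's crack}\label{sec4}

\subsection{States and their distance to Griffith's crack}

We treat the two functionals together, the value $\e=0$ standing for $MS$. For $\e>0$, a {\it state} is a pair $U=(w,v)$ with $w,1-v\in H^1_0(\O_\lambda)$ and $0\leq v\leq1$, and we set
$$\xi_U:=\sqrt a\nabla w\,,\qquad\Pi_U:=\e\nabla v\otimes\nabla v\,\LL^N\,,\qquad W_U:=\frac{(1-v)^2}{4\e}\LL^N\,.$$
For $\e=0$, a state is a bounded function $U=w\in\X$ vanishing outside $\O_\lambda$, and we set $a:=1$,
$$\xi_U:=\nabla w\,,\qquad\Pi_U:=\tfrac12\nu_w\otimes\nu_w\HH^{N-1}\res J_w\,,\qquad W_U:=\tfrac12\HH^{N-1}\res J_w\,.$$
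In both cases the displacement is $u=h_\lambda+w$. Its energy minus that of $h_\lambda$ is $\F(U):=\G(U)+S(U)$, where
$$\G(U):=\int_{\O_\lambda}\big(|\xi_U+\sqrt a\,b|^2-|b|^2\big)\dd x\,,\qquad S(U):=(\tr\Pi_U+W_U)(\R^N)\,.$$
Admissible paths now join $(0,1)$ to the set $\{\F\leq-1\}$. We also set $I(U):=-\int b\cdot\xi_U\dd x$.

Throughout, $\lambda$ is large and $\e\geq0$ is small in terms of $\lambda$. In particular, we require that
\begin{equation}\label{regime}
\|\sqrt a-1\|_{L^2(\O_\lambda)}+\|a-1\|_{L^1(\O_\lambda)}\leq1/\lambda\qquad\text{whenever }S(U)\leq\lambda\,.
\end{equation}
We write $o(1)$ for quantities that become arbitrarily small in this regime.

Let $y\in\O_\lambda$ with $b(y)\neq0$, and $e_y:=b(y)/|b(y)|$. We transport axisymmetric objects by a rigid motion sending $0$ to $y$ and the direction $e_N$ to $e_y$. Let $w^y$ and $\mu^y$ be the images of $w_*$ and $\HH^{N-1}\res D_{R_*}$. We define $d(U):=\inf_yd(U,y)$, where
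\begin{multline*}
d(U,y):=\|\xi_U-\nabla w^y\|_{L^2(\R^N)}+\|\Pi_U-\tfrac12e_y\otimes e_y\,\mu^y\|_*+\|W_U-\tfrac12\mu^y\|_*\\
+|I(U)-E_*|+(1-|b(y)|)+\dist(y,\p\O_\lambda)^{-1}\,.
\end{multline*}
Note that $d(U)\to0$ forces $\lambda\to\infty$, $S(U)\to A_*$ and $\G(U)\to-E_*$. Here is a converse.

\begin{proposition}\label{proprig}
For every $\delta>0$, there is $\gamma>0$ such that, for $\lambda$ large and $\e\geq0$ small in terms of $\lambda$,
\begin{itemize}
\item[\it (i)] $\G(U)\geq-C_*S(U)^{N'}-\delta$ whenever $S(U)\leq2A_*$;
\item[\it (ii)] $d(U)\leq\delta$ whenever $S(U)\leq A_*+\gamma$ and $\G(U)\leq-E_*+\gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
{\it Step 1: $\e=0$.} Here $\G=E-2I$. Proposition \ref{propconc}, applied to $w/\sqrt{E(w)}$, gives $I^2\leq(C_*A^{N'}+o(1))E$ uniformly for $A\leq2A_*$, and {\it (i)} follows.

Consider next a sequence with $\lambda\to\infty$, $\limsup S\leq A_*$ and $\limsup\G\leq-E_*$. The same inequality shows that $E$ is bounded, and that any limit values satisfy $\bar E-2\bar I\leq-E_*$ and $\bar I^2\leq C_*\bar E\bar A^{N'}\leq E_*\bar E$. Hence $\bar E=\bar I=E_*$ and $\bar A=A_*$. By Propositions \ref{propconc} and \ref{proppenny}, the translated gradients converge strongly to a rotated copy of $\nabla w_*$. This field does not vanish on any half-space, so $\dist(y_k,\p\O_{\lambda_k})\to\infty$. Finally, \eqref{lsc} with $\psi(\nu)=|\nu\cdot e|$ and the convergence of the total area give the convergence of $W_U$ and $\Pi_U$. Thus $d\to0$, which proves {\it (ii)}.
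\vskip3pt

\noindent{\it Step 2: $\e>0$.} Fix $\lambda$ large, and let $U_\e$ be states with $\e\to0$, $S(U_\e)\leq2A_*$ and $\G(U_\e)\leq0$. Let $\bar U_\e$ be obtained by truncating $u_\e$ at the levels $\pm\|h_\lambda\|_\infty$. Then $\G(U_\e)=\G(\bar U_\e)+\|\xi_{U_\e}-\xi_{\bar U_\e}\|^2_{L^2}$. Lemma \ref{lemAT} applies to $\bar U_\e$. Along a subsequence it gives a state $w$ for $\e=0$, with
$$S(w)\leq\lim S(U_\e)\,,\qquad\G(w)+\tfrac12\lim\|\xi_{U_\e}-\nabla w\|_{L^2}^2\leq\lim\G(U_\e)\,.$$
Hence {\it (i)} follows from Step 1.

If the states $U_\e$ satisfy the assumptions of {\it (ii)}, so does $w$, and $d(w)$ is as small as we wish for $\gamma$ small and $\lambda$ large. Then $\lim\G(U_\e)-\G(w)$ and $\lim S(U_\e)-S(w)$ are small. The first difference controls $\xi_{U_\e}-\nabla w$. By \eqref{MMstab}, the second controls $\Pi_{U_\e}-\Pi_w$ and $W_{U_\e}-W_w$. Since $2I(U_\e)=\|\xi_{U_\e}\|_{L^2}^2-\G(U_\e)+o(1)$, we conclude that $\limsup d(U_\e)$ is small.
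\end{proof}

\subsection{A concave deformation}

Fix $T>0$ such that
$$A_*e^{(N-1)T}-E_*e^{NT}<-2\qquad\text{and}\qquad A_*e^{-(N-1)T}<B_*/2\,.$$
Let $X(x):=\zeta(x)(x',0)$, where $\zeta\in\C_c^\infty(\R^N)$ is radial and equal to $1$ in the ball of radius $2R_*e^T$, and let $\Phi_t$ be the flow of $X$. We set $\F_\infty:=E-2I_{e_N}+A$ on $\X$.

\begin{lemma}\label{lemdef}
There is a smooth family $\{\phi_t\}_{|t|\leq T}$ of smooth functions, supported in a fixed ball, axisymmetric and odd in $x_N$, with $\phi_0=0$, such that the following holds. If
$$\Psi_tw:=e^tw\circ\Phi_{-t}+\phi_t\qquad\text{and}\qquad f_*(t):=\F_\infty(\Psi_tw_*)\,,$$
then $f_*(0)=B_*$, $f_*(t)\leq B_*-ct^2$ for some $c>0$, $f_*(T)<-1$, and
\begin{equation}\label{twoparam}
\frac{\dd}{\dd s}\Big|_{s=0}\F_\infty(\Psi_s\Psi_tw_*)=f_*'(t)+O(t^2)\,.
\end{equation}
\end{lemma}

\begin{proof}
The functions $\tilde w_t:=e^tw_*\circ\Phi_{-t}$ and $w_{R_*e^t}$ have the same jump, so that their difference belongs to $\dot H^1(\R^N)$. Put $j_t:=\det D\Phi_t$ and $M_t:=j_tD\Phi_t^{-1}D\Phi_t^{-T}$. Since the fields $\nabla w_R$ are divergence free,
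$$\int\nabla(\tilde w_t-w_{R_*e^t})\cdot\nabla\varphi\dd x=e^t\int(M_t-{\rm Id})\nabla w_*\cdot\nabla(\varphi\circ\Phi_t)\dd x=t\int Y_t\cdot\nabla\varphi\dd x$$
for all $\varphi\in\C^\infty_c(\R^N)$, where $t\mapsto Y_t\in L^2$ is continuous. Hence $t\mapsto(\tilde w_t-w_{R_*e^t})/t$ extends to a continuous curve in $\dot H^1$. Approximating it uniformly, we find for any $\sigma>0$ a family $\phi_t$ as in the statement such that $E(\Psi_tw_*-w_{R_*e^t})\leq\sigma t^2$. By orthogonality and \eqref{dipole},
$$f_*(t)=A_*e^{(N-1)t}-E_*e^{Nt}+E(\Psi_tw_*-w_{R_*e^t})\,.$$
The sum of the first two terms has a strict global maximum $B_*$ at $t=0$, with second derivative $-(N-1)A_*$. It remains to choose $\sigma$ small.

Finally, $r_{s,t}:=\Psi_s\Psi_tw_*-\Psi_{s+t}w_*$ is smooth, compactly supported, and vanishes when $st=0$. The two derivatives in \eqref{twoparam} thus differ by $2\int\nabla(\Psi_tw_*-w_{R_*e^t})\cdot\nabla\p_sr_{0,t}\dd x=O(t^2)$.
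\end{proof}

To apply this deformation to a state, we need its center. Fix a radial mollifier $\varrho$, a number $0<s_0<\max|\varrho*\nabla w_*|^2$, and a smooth function $\vartheta$ which vanishes on $[0,s_0]$ and is positive on $(s_0,\infty)$. When $d(U)$ is small, we let $y(U)$ be the barycenter of $\vartheta(|\varrho*\xi_U|^2)$. If $d(U,y)$ is small, this function is supported in a ball of fixed radius around $y$, and its integral is bounded from below. Therefore $y(U)$ depends on $\xi_U$ in a $\C^1$ and weakly continuous way, and it is locally Lipschitz for both the $L^1$ and the $L^2$ norms, with uniform constants. By symmetry, $|y(U)-y|\leq Cd(U,y)$.

We transport $X$ and $\phi_t$ to $y(U)$, keeping the same notation. Their supports lie in $\O_\lambda$ when $d(U)$ is small. We define
$$\Psi_tU:=(e^tw\circ\Phi_{-t}+\phi_t\,,\ v\circ\Phi_{-t})\,,\qquad f_U(t):=\F(\Psi_tU)\,,\qquad P(U):=f_U'(0)\,,$$
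the second component being absent if $\e=0$. A change of variables gives
\begin{equation}\label{formG}
\G(\Psi_tU)=\int_{\O_\lambda}\Big(\big|e^tD\Phi_t^{-T}\xi_U+\sqrt a\,(b+\nabla\phi_t)\circ\Phi_t\big|^2-|b\circ\Phi_t|^2\Big)j_t\dd x
\end{equation}
and
\begin{equation}\label{formS}
S(\Psi_tU)=\begin{cases}\displaystyle\int M_t:\dd\Pi_U+\int j_t\dd W_U&\text{if }\e>0\,,\\[8pt]
\displaystyle\int_{J_w}\big(j_t\,M_t\nu_w\cdot\nu_w\big)^{1/2}\dd\HH^{N-1}&\text{if }\e=0\,.\end{cases}
\end{equation}
In both cases, the derivative of $S(\Psi_tU)$ at $t=0$ is $\int\dot M_0:\dd\Pi_U+\int\dive X\dd W_U$.

\begin{proposition}\label{propconcave}
There are $0<\delta_1<\delta_0$, $t_0\in(0,T)$ and $c_0,C_0>0$, independent of $\lambda$ and $\e$, with the following properties. If $d(U)\leq\delta_0$, then
\begin{itemize}
\item[\it (i)] $f_U''\leq-2c_0$ on $[-t_0,t_0]$, $f_U(t)\leq B_*-c_0$ for $t_0\leq|t|\leq T$, $f_U(T)<-1$, and $S(\Psi_{-T}U)<B_*/2$;
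\item[\it (ii)] $0<\frac{\dd}{\dd t}S(\Psi_tU)\leq C_0$, and $S(\Psi_\tau U)=A_*$ for some $\tau=\tau(U)\in(-t_0,t_0)$.
\end{itemize}
Moreover, let
$$\NN_\e:=\{U:\ d(U)\leq\delta_0\,,\ P(U)=0\}\qquad\text{and}\qquad n_\e:=\inf_{\NN_\e}\F\,.$$
Then
\begin{equation}\label{key}
n_\e\leq\max_{|t|\leq t_0}f_U(t)\leq\F(U)+C_0P(U)^2\qquad\text{whenever }d(U)\leq\delta_1\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $d(U_k)\to0$. After a rigid motion, $y(U_k)=0$ and $e_{y(U_k)}=e_N$. Then $\xi_{U_k}\to\nabla w_*$ in $L^2$, and $b\to e_N$ in $\C^2_{\rm loc}$. Outside a fixed ball, the integrand of \eqref{formG} is
$$e^{2t}|\xi_U|^2+2e^t\sqrt a\,b\cdot\xi_U+(a-1)|b|^2\,.$$
We subtract this expression everywhere. By \eqref{regime}, its integral tends to $e^{2t}E_*-2e^tE_*$. What is left is supported in a fixed ball, and it converges together with two derivatives in $t$.

On $D_{R_*}$, we have $j_t=M_te_N\cdot e_N=e^{(N-1)t}$. When $\e=0$, the convergence of $\Pi_{U_k}$ implies that $\int_{J_{w_k}}(1-|\nu_{w_k}\cdot e_N|^2)\dd\HH^{N-1}\to0$. Hence both expressions in \eqref{formS} have the same limit, and
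$$f_{U_k}\to f_*\,,\qquad S(\Psi_tU_k)\to A_*e^{(N-1)t}\qquad\text{in }\C^2([-T,T])\,.$$
Together with Lemma \ref{lemdef}, this proves {\it (i)} and {\it (ii)} for $\delta_0$ small.

The same change of variables shows that, if $d(U_k)\leq\delta_0$ and $t_k\to0$, then
\begin{equation}\label{smallt}
d(U_k)\to0\quad\Longleftrightarrow\quad d(\Psi_{t_k}U_k)\to0\,.
\end{equation}
We can thus fix $t_1\in(0,t_0)$ such that $d(\Psi_tU)\leq\delta_0$ for $|t|\leq t_1$ and $d(U)$ small. Since $f_*''(0)<0$, we may also assume that \eqref{twoparam} is negative at $t_1$ and positive at $-t_1$. If $d(U_k)\to0$, the symmetries of $\Psi_{\pm t_1}w_*$ give $y(\Psi_{\pm t_1}U_k)-y(U_k)\to0$. As above, $P(\Psi_{\pm t_1}U_k)$ then converges to \eqref{twoparam} at $\pm t_1$. Consequently, for $\delta_1$ small and $d(U)\leq\delta_1$, the continuous function $t\mapsto P(\Psi_tU)$ vanishes somewhere in $(-t_1,t_1)$. This proves the first inequality in \eqref{key}. The second one follows from {\it (i)}.
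\end{proof}

\section{Convergence of mountain pass critical points}\label{sec5}

\subsection{Existence}

\begin{lemma}\label{leminterior}
We have $n_\e=B_*+o(1)$. If $U\in\NN_\e$ and $\F(U)\leq B_*+o(1)$, then $d(U)=o(1)$. Moreover, for fixed large $\lambda$,
\begin{equation}\label{limsup}
\limsup_{\e\to0}n_\e\leq n_0\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $w$ be a state for $\e=0$ with $d(w)<\delta_1$, and let $U_\e$ be a recovery sequence for it, which we may truncate. Since the energies converge, Lemma \ref{lemAT} shows that $\xi_{U_\e}\to\nabla w$ strongly, and that $\Pi_{U_\e}\to\Pi_w$ and $W_{U_\e}\to W_w$ weakly*. Hence $d(U_\e)\to d(w)$ and $P(U_\e)\to P(w)$, and \eqref{key} yields
\begin{equation}\label{recov}
\max\Big\{n_0\,,\ \limsup_{\e\to0}n_\e\Big\}\leq\F(w)+C_0P(w)^2\,.
\end{equation}
Choose $y\in\O_\lambda$ with $\dist(y,\p\O_\lambda)\geq\lambda$ and $|b(y)|\to1$ as $\lambda\to\infty$, and let $w$ be $w^y$ cut off between the radii $\lambda/4$ and $\lambda/2$. As $w_*=O(|x|^{1-N})$ and $I(w)=\int b\cdot\dd D^jw$, we have $d(w)\to0$. Thus \eqref{recov} gives $n_\e\leq B_*+o(1)$.

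Now let $U\in\NN_\e$ and $\tau=\tau(U)$. By Proposition \ref{proprig} {\it (i)} and concavity,
$$B_*-o(1)\leq\F(\Psi_\tau U)\leq\F(U)-c_0\tau^2\,.$$
Hence $n_\e\geq B_*-o(1)$. If $\F(U)\leq B_*+o(1)$, then $\tau=o(1)$, and $d(\Psi_\tau U)=o(1)$ by Proposition \ref{proprig} {\it (ii)}. It follows from \eqref{smallt} that $d(U)=o(1)$. In particular, \eqref{recov} applies to a minimizing sequence in $\NN_0$, which gives \eqref{limsup}.
\end{proof}

For $\e>0$, we define $\K_{\e,\lambda}$ as the set of minimizers of $\F$ on $\NN_\e$.

\begin{proposition}\label{propexist}
The set $\K_{\e,\lambda}$ is not empty, and its elements are critical points of Morse index one.
\end{proposition}

\begin{proof}
In this proof, constants may depend on $\lambda$ and $\e$.
\vskip3pt

\noindent{\it Step 1: existence and criticality.} Let $U_k=(w_k,v_k)$ be a minimizing sequence in $\NN_\e$. By Lemma \ref{leminterior}, we may assume that $d(U_k)\leq\delta_1/2$. Let $\widehat w(v)$ be the minimizer of $\F(\cdot,v)$, and $\widehat v(w)$ the minimizer of $\F(w,\cdot)$, which takes its values in $[0,1]$. Let $V_k$ be either $(\widehat w(v_k),v_k)$ or $(w_k,\widehat v(w_k))$, and set
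$$\gamma_k:=\F(U_k)-\F(V_k)\geq0\,,\qquad U_k^s:=(1-s)U_k+sV_k\,.$$
All these states are bounded in $H^1$. From $U_k$ to $U_k^s$, the field $\xi$ changes by $O(s)$ in $L^2$, $\sqrt a$ by $O(s)$ in $L^\infty$, and $\Pi$ and $W$ by $O(s)$ in total variation. For $s$ small, independently of $k$, we thus have $d(U^s_k)\leq\delta_1$ and $|P(U_k^s)|\leq Cs$. Since $\F$ is separately convex, \eqref{key} gives
$$n_\e\leq\F(U_k)-s\gamma_k+Cs^2\,.$$
Letting $k\to\infty$ and then $s\to0$, we find that $\gamma_k\to0$. By uniform convexity in each variable, $w_k-\widehat w(v_k)\to0$ and $v_k-\widehat v(w_k)\to0$ in $H^1$.

Along a subsequence, $v_k\to v$ a.e. Since $a\geq\eta_\e$, it follows that $w_k\to w:=\widehat w(v)$ strongly in $H^1$. Then $|\nabla(h_\lambda+w_k)|^2$ converges in $L^1$, so that $v_k\to\widehat v(w)=v$ strongly in $H^1$. The limit $(w,v)$ belongs to $\K_{\e,\lambda}$. It minimizes $\F$ in each variable, and is therefore a critical point. Applied to a constant sequence, this argument shows that every element of $\K_{\e,\lambda}$ is critical.
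\vskip3pt

\noindent{\it Step 2: the index.} Let $U\in\K_{\e,\lambda}$. Since $U$ is a smooth critical point, $f_U''(0)<0$ is the second variation in the direction $\frac{\dd}{\dd t}|_{t=0}\Psi_tU\in[H^1_0(\O_\lambda)]^2$. The second variation is continuous on this space, so the index is at least one.

By the strong maximum principle, $0<v<1$ in $\O_\lambda$. Thus $U+sV$ is a state for $V\in[\C_c^\infty(\O_\lambda)]^2$ and $s$ small. The restriction of $P$ to any plane of such perturbations is $\C^1$, so this plane contains some $V\neq0$ with $P(U+sV)=o(s)$. By \eqref{key}, $\F(U+sV)\geq\F(U)-o(s^2)$. Hence the index is at most one.
\end{proof}

\begin{proposition}\label{propMP}
The rescaled mountain pass level is equal to $n_\e$. It is attained, and every optimal path meets $\K_{\e,\lambda}$.
\end{proposition}

\begin{proof}
Let $U\in\K_{\e,\lambda}$, and write $\Psi_{-T}U=(\tilde w,\tilde v)$. We join $(0,1)$ to $(0,\tilde v)$, and $(0,\tilde v)$ to $(\tilde w,\tilde v)$, by segments. By separate convexity and Proposition \ref{propconcave} {\it (i)}, we have $\F\leq\max\{B_*/2+o(1),B_*-c_0\}<n_\e$ on these segments. We then follow $\Psi_tU$ for $-T\leq t\leq T$. The resulting path is admissible, and its maximum is $n_\e$.

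Conversely, consider an admissible path along which $\F\leq n_\e$. By Proposition \ref{proprig} {\it (ii)}, we can fix $\gamma\in(0,A_*)$, independent of $\lambda$ and $\e$, such that $d\leq\delta_0$ at all points of the path where $|S-A_*|\leq\gamma$. Since $s\geq C_*s^{N'}$ for $0\leq s\leq2A_*$, Proposition \ref{proprig} {\it (i)} shows that $S>2A_*$ at the end of the path. Hence there is a subpath along which $|S-A_*|\leq\gamma$, joining a state $U_-$ to a state $U_+$ with $S(U_\pm)=A_*\pm\gamma$.

We have $\tau:=\tau(U_-)\geq\gamma/C_0$. If $P(U_-)\leq0$, then
$$B_*-o(1)\leq f_{U_-}(\tau)\leq n_\e-c_0\gamma^2/C_0^2\,,$$
which contradicts Lemma \ref{leminterior}. Thus $P(U_-)>0$, and in the same way $P(U_+)<0$. Since $P$ is continuous along the subpath, the latter meets $\NN_\e$, necessarily at a point of $\K_{\e,\lambda}$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
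The statements for fixed $\e$ are Propositions \ref{propexist} and \ref{propMP}. Fix $\lambda$ large, and let $U_\e\in\K_{\e,\lambda}$ with $\e\to0$. By the maximum principle, Lemma \ref{lemAT} applies. Let $u=h_\lambda+w$ be the limit of a subsequence.
\vskip3pt

\noindent{\it Step 1: convergence of the energies.} We have $d(U_\e)=o(1)$ by Lemma \ref{leminterior}. Lower semicontinuity gives $S(w)\leq A_*+o(1)$ and $\G(w)\leq-E_*+o(1)$, so that
\begin{equation}\label{dw}
d(w)=o(1)
\end{equation}
by Proposition \ref{proprig}. In particular, $d(w)\leq\delta_1/2$. The center being weakly continuous, $y(U_\e)\to y(w)$, and so $\Psi_tU_\e\to(\Psi_tw,1)$ in $L^2$. By lower semicontinuity and concavity,
$$f_w(t)\leq\liminf_{\e\to0}f_{U_\e}(t)\leq\liminf_{\e\to0}n_\e-c_0t^2\qquad\text{for }|t|\leq t_0\,.$$
On the other hand, \eqref{limsup} and \eqref{key} give $\limsup_\e n_\e\leq n_0\leq\max_{|t|\leq t_0}f_w(t)$. Hence this maximum is attained only at $t=0$, and
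$$P(w)=0\,,\qquad\F(w)=n_0=\lim_{\e\to0}\F(U_\e)\,.$$
This proves {\it (i)}, and shows that $u$ is not a local minimizer. Theorem \ref{thm2} is a restatement of \eqref{dw} and of $n_0=B_*+o(1)$. Moreover, \eqref{key} now reads
\begin{equation}\label{minlim}
\F(w)\leq\F(w')+C_0P(w')^2\qquad\text{whenever }d(w')\leq\delta_1\,.
\end{equation}

\noindent{\it Step 2: criticality.} Condition \eqref{inner} follows from Step 1 and \cite[Theorem 1.2]{BMR}. Let $\phi\in\X$ be bounded and vanish outside $\O_\lambda$, with $J_\phi\subset J_w=\widehat J_u$. For all but countably many $s$, the jump set of $w+s\phi$ coincides with $J_w$ up to a null set. For such small $s$, we have $d(w+s\phi)\leq\delta_1$ and $P(w+s\phi)=O(s)$. Hence \eqref{minlim} gives
$$2s\int_{\O_\lambda}\nabla u\cdot\nabla\phi\dd x\geq-Cs^2\,,$$
and the integral vanishes. Unbounded test functions are handled by truncation. This proves \eqref{outer}.
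\vskip3pt

\noindent{\it Step 3: regularity.} Let $B_r\subset\O_\lambda$ be a ball, and let $m:=MS(u,B_r)$ be the energy of $u$ in it. Then $m\to0$ as $r\to0$, uniformly with respect to the center. Let $u'=h_\lambda+w'$ agree with $u$ outside a compact subset of $B_r$, with $MS(u',B_r)\leq m$. By truncation, we may assume that $u'$ is bounded. For $r$ small, we have $d(w')\leq\delta_1$ and
$$|y(w')-y(w)|\leq C\|\nabla u'-\nabla u\|_{L^1}\leq C(m+r^N)\,.$$
Differentiating \eqref{formG} and \eqref{formS} at $t=0$, we get $|P(w')|=|P(w')-P(w)|\leq C(m+r^N)$. Therefore
$$m\leq MS(u',B_r)+C(m+r^N)^2\,,$$
an inequality which is trivial when $MS(u',B_r)>m$. Taking $u'=0$ in a slightly smaller ball gives $m\leq Cr^{N-1}$, so that the error term is at most $Cr^{2N-2}\leq Cr^N$. Thus $u$ is locally a quasi-minimizer in the sense of \cite[Definition 7.17]{AFP}, and {\it (iii)} is the conclusion of \cite[Theorems 7.21 and 8.1]{AFP}.
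\end{proof}

\section{A lower bound for arbitrary critical points}\label{sec6}

For general critical points, energy may be lost in the limit, and equipartition is not known. The point of the following proof is that, when $N\geq3$, the total contribution of these defects to the Pohozaev identity has a favorable sign.

\begin{proof}[Proof of Theorem \ref{thm3}]
We may assume that $x\cdot\nu\geq0$ on $\p\O_\lambda$. Here $h_\lambda=x_N$, and we set $w_\e:=u_\e-x_N$.
\vskip3pt

\noindent{\it Step 1: the Pohozaev inequality.} By \eqref{PDE}, the tensor
$$T_\e:=\Big(a|\nabla u_\e|^2+\e|\nabla v_\e|^2+\frac{(1-v_\e)^2}{4\e}\Big){\rm Id}-2a\nabla u_\e\otimes\nabla u_\e-2\e\nabla v_\e\otimes\nabla v_\e$$
is divergence free. On the boundary, $\nabla u_\e=e_N+(\p_\nu w_\e)\nu$, and thus
$$T_\e\nu\cdot x=(1+\eta_\e)\big[(1-|\p_\nu w_\e|^2)\,x\cdot\nu-2u_\e\p_\nu u_\e\big]-\e|\p_\nu v_\e|^2\,x\cdot\nu\,.$$
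The boundary integral of $(1+\eta_\e)u_\e\p_\nu u_\e$ is $\int a|\nabla u_\e|^2\dd x$. The identity $\int\tr T_\e\dd x=\int T_\e\nu\cdot x\dd\HH^{N-1}$ therefore yields
\begin{equation}\label{poho}
\int_{\O_\lambda}\Big(Na|\nabla u_\e|^2+(N-2)\e|\nabla v_\e|^2+N\frac{(1-v_\e)^2}{4\e}\Big)\dd x\leq(1+\eta_\e)N|\O_\lambda|\,.
\end{equation}
In particular, the energy is bounded and Lemma \ref{lemAT} applies. Let $u=x_N+w$ be the limit, with $w$ extended by zero, and write $A$, $E$, $I$ for $A(w)$, $E(w)$, $I_{e_N}(w)$. Along a subsequence, $a\nabla u_\e\otimes\nabla u_\e-\nabla u\otimes\nabla u$ converges weakly* to a nonnegative matrix-valued measure $\Delta$. Set $D:=\tr\Delta(\R^N)$. Since $|\O_\lambda|-\int|\nabla u|^2\dd x=2I-E$, inequality \eqref{poho} becomes
\begin{equation}\label{poholim}
ND+\big((N-2)\tr\Pi+NW\big)(\R^N)\leq N(2I-E)\,.
\end{equation}

\noindent{\it Step 2: the densities on the jump set.} Let $T_0$ be the weak* limit of the tensors $T_\e$, extended by zero. Their boundary values are bounded in $L^1(\p\O_\lambda)$ by \cite[Lemma 4.1]{BMR}, so that $\dive T_0$ is a finite measure. We use a blow-up, as in \cite[Section 5]{BMR}. Let $\mathsf d$ be the density of $\Delta$ with respect to $\HH^{N-1}\res J_w$. The density of $T_0$ is
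$$\Theta=(\tr\mathsf d+\tr\pi+\theta){\rm Id}-2\mathsf d-2\pi\,.$$
At $\HH^{N-1}$-a.e.\ $x\in J_w$, the rescalings of $T_0$ converge to $\Theta(x)\HH^{N-1}\res\nu_w(x)^\perp$, while $r^{2-N}|\dive T_0|(B_r(x))\to0$. The limit is thus divergence free, which means that $\Theta\nu_w=0$.

Set $\pi_\nu:=\pi\nu_w\cdot\nu_w$ and $\pi_\tau:=\tr\pi-\pi_\nu\geq0$. The equation $\Theta\nu_w\cdot\nu_w=0$ gives $\tr\mathsf d+\theta-\pi_\nu\geq-\pi_\tau$, and \eqref{MM} gives $\theta+\pi_\nu\geq1$. Hence
$$\tr\mathsf d+(N-2)\tr\pi+N\theta\geq(N-1)(\theta+\pi_\nu)+(N-3)\pi_\tau\geq N-1\,.$$
Inserting this in \eqref{poholim} and using \eqref{iso}, we obtain
\begin{equation}\label{gap}
\frac{N-1}N(A+D)\leq2I-E\leq C_*A^{N'}=\frac{N-1}N\,A\,\Big(\frac A{A_*}\Big)^{\frac1{N-1}}\,.
\end{equation}

\noindent{\it Step 3: conclusion.} If $A=0$, then $I=0$, and \eqref{poholim} shows that $E$, $D$, $\Pi$ and $W$ vanish. This is case {\it (a)}. If $A>0$, the second inequality in \eqref{gap} is strict, because no extremal has compact support. Hence $A>A_*$, which is case {\it (b)}.

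Assume in addition that the states $U_\e=(w_\e,v_\e)$ satisfy $S(U_\e)\leq A_*+\gamma$. Then $A\leq A_*+\gamma$, and \eqref{gap} gives $D\leq C\gamma$ and
$$\lim_{\e\to0}\G(U_\e)=E-2I+D\leq-E_*+C\gamma\,.$$
For $\gamma$ small and $\lambda$ large, Proposition \ref{proprig} yields $d(U_\e)\leq\delta_0$ for small $\e$. Since $U_\e$ is a smooth critical point, $P(U_\e)=0$. Hence $U_\e\in\NN_\e$, and the last assertion follows from Proposition \ref{propMP}.
\end{proof}

\section*{Appendix: The optimal crack in $\R^N$}
\setcounter{section}{1}
\setcounter{lemma}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{\Alph{section}}

We prove here Proposition \ref{proppenny}. Following Payne and Weinstein \cite{PW}, we relate the energy released by an axisymmetric crack to a capacity in $\R^{N+2}$. For a compact subset $\Sigma$ of the half-plane $\{(r,z):r\geq0\}$, set
$$\capa(\Sigma):=\frac{\omega_{N-1}}{N-1}\inf\int_{\{r>0\}}r^N|\nabla V|^2\dd r\dd z\,,$$
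the infimum being taken over all $V\in\C^\infty_c(\R^2)$ which are even in $r$ and equal to $1$ near $\Sigma$. Up to a constant factor, this is the Newtonian capacity of the set obtained by rotating $\Sigma$ in $\R^{N+1}\times\R$. We denote its equilibrium potential by $V_\Sigma$.

For the segments $\Sigma_R:=[0,R]\times\{0\}$, the potential is explicit: $V_{\Sigma_1}$ is proportional to $\int_\sigma^\infty(1+s^2)^{-(N+1)/2}\dd s$, where $r^2/(1+\sigma^2)+z^2/\sigma^2=1$. Computing its flux at infinity gives $\capa(\Sigma_R)=\kappa\omega_NR^N$. We also see that $1-V_{\Sigma_1}(1+s,0)\sim k_0\sqrt s$ as $s\to0^+$, for some $k_0>0$.

\begin{lemma}\label{lemcap}
If $\Sigma$ is compact, connected and meets the axis $\{r=0\}$, then
$$\capa(\Sigma)\leq N\kappa\omega_N\int_{\Sigma\cap\{r>0\}}r^{N-1}\dd\HH^1\,.$$
\end{lemma}

\begin{proof}
{\it Step 1: a projection estimate.} Let $\varsigma$ be the hyperbolic distance in $\{r>0\}$. We claim that
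\begin{equation}\label{beurling}
V_\Sigma(x)\geq V_{\Sigma_1}\big(e^{\varsigma(x,p)},0\big)\qquad\text{for all }p\in\Sigma\text{ and $x$ with }r(p),r(x)>0\,.
\end{equation}
We adapt Nevanlinna's proof of Beurling's projection theorem \cite{Nev}. The average of the Newtonian kernel of $\R^{N+2}$ over rotations is $(r(x)r(q))^{-N/2}\,\mathsf k(\varsigma(x,q))$, where
$$\mathsf k(t):=c\int_{\mathbf S^N}(2\cosh t-2\omega\cdot e_1)^{-N/2}\dd\omega$$
is decreasing. Write $p=(r_0,z_0)$ and $q_s:=(r_0e^{-s},z_0)$, which is a geodesic. The equilibrium potential of $[0,r_0]\times\{z_0\}$ has the form
$$V(x)=r(x)^{-N/2}\int_0^\infty\mathsf k(\varsigma(x,q_s))\dd m(s)$$
for a positive measure $m$. Since $\Sigma$ is connected and meets the axis, there is a Borel choice of points $\tilde q_s\in\Sigma$ with $\varsigma(p,\tilde q_s)=s$. Define $\widetilde V$ by the same formula with $\tilde q_s$ in place of $q_s$.

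If $\varsigma(x,p)=t$, then $|t-s|\leq\varsigma(x,\tilde q_s)\leq t+s$ and $r(q_t)\leq r(x)\leq r(q_{-t})$. Therefore
$$V(q_{-t})\leq\widetilde V(x)\leq V(q_t)=1\,.$$
A potential of a measure on $\Sigma$ which is bounded by $1$ lies below $V_\Sigma$, and \eqref{beurling} follows.
\vskip3pt

\noindent{\it Step 2: polygonal sets.} Let $\Sigma$ be a finite union of segments. It can be grown from a point of the axis by adding segments one at a time, the interior of each being disjoint from the previous ones. Segments contained in the axis are polar and do not change the capacity. Let $\Sigma^t$ be the growing set, parametrized by length, and let $p_t$ be its moving tip. By subadditivity, $t\mapsto\capa(\Sigma^t)$ is continuous.

While $p_t$ is interior to a segment off the axis, $1-V_{\Sigma^t}$ solves $\dive(r^N\nabla\,\cdot)=0$ in a slit neighborhood of $p_t$ and vanishes on the slit. In polar coordinates $(\rho,\varphi)$ at $p_t$, the classical expansion \cite{Grisvard} reads
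$$1-V_{\Sigma^t}=k_t\,\rho^{1/2}\cos(\varphi/2)+o(\rho^{1/2})\,.$$
It can be differentiated, and it is locally uniform in $t$. The equilibrium measure $m_t$, of total mass $\capa(\Sigma^t)$, thus has the density $(c\,r(p_t)^Nk_t+o(1))\rho^{-1/2}$ near the tip. By the symmetry of the kernel,
$$\capa(\Sigma^{t+s})-\capa(\Sigma^t)=\int(1-V_{\Sigma^t})\dd m_{t+s}=c'\,r(p_t)^Nk_tk_{t+s}\,s+o(s)\,,$$
where $c'$ depends only on $N$. By \eqref{beurling}, $0\leq k_t\leq k_0\,r(p_t)^{-1/2}$, and equality holds for the family $\Sigma_R$. This family shows that $c'k_0^2=N\kappa\omega_N$. The upper right derivative of $\capa(\Sigma^t)$ is therefore at most $N\kappa\omega_Nr(p_t)^{N-1}$, and we conclude by integration.
\vskip3pt

\noindent{\it Step 3: the general case.} We may assume that the integral is finite. Let $\delta>0$ and $\Sigma\subset\{|z|\leq L\}$. The union of $\Sigma\cap\{r\geq\delta\}$, $\{\delta\}\times[-L,L]$ and $[0,\delta]\times\{L\}$ is a continuum of finite length. Joining a fine net of its points by finitely many non-overlapping arcs in it, and inscribing polygons in these arcs, we write it as a Hausdorff limit of connected polygonal sets $\Sigma^{(j)}$ meeting the axis, with
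$$\limsup_{j\to\infty}\int_{\Sigma^{(j)}}r^{N-1}\dd\HH^1\leq\int_{\Sigma\cap\{r>0\}}r^{N-1}\dd\HH^1+C\delta\,.$$
By \eqref{beurling}, $V_{\Sigma^{(j)}}\to1$ uniformly on $\Sigma\cap\{r\geq\delta\}$. Hence $\capa(\Sigma\cap\{r\geq\delta\})\leq\liminf_j\capa(\Sigma^{(j)})$. Since $\capa([0,\delta]\times[-L,L])\to0$ as $\delta\to0$, the result follows from Step 2.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proppenny}]
We write $I:=I_{e_N}$. Let $w$ be an extremal, which exists by Proposition \ref{propconc}. After scaling, we may assume that it is {\it normalized}, that is, $I(w)=E(w)$ and $A(w)=N'E(w)$. Minimizing $E+A$ under \eqref{iso}, we find a constant $c$ such that
\begin{equation}\label{profile}
E(w')+A(w')\geq\mathsf m(I(w'))\quad\text{for all }w'\in\X\,,\qquad\mathsf m(s):=c\,|s|^{\frac{2N-2}{2N-1}}\,,
\end{equation}
with equality for $w$, and $\mathsf m'(I(w))=2$. Any $w'$ with $I(w')=I(w)$ that achieves equality in \eqref{profile} is also a normalized extremal.
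\vskip3pt

\noindent{\it Step 1: first properties.} Let $u:=x_N+w$. If $u'-u\in\X$ is compactly supported in a ball $B$, then \eqref{profile} gives
$$MS(u',B)\geq MS(u,B)-C\Big(\int_B\p_N(u'-u)\dd x\Big)^2\,.$$
Hence $u$ is stationary for compactly supported inner variations, and
\begin{equation}\label{outerinf}
\int\nabla u\cdot\nabla\phi\dd x=0\quad\text{for all compactly supported $\phi\in\X$ with }J_\phi\subset J_w\,.
\end{equation}
Moreover, the deviation from minimality of $u$ in a ball of radius $r\leq1$ is at most $Cr^N$. The density lower bound of De Giorgi, Carriero and Leaci \cite[Theorem 7.21]{AFP} then holds. Its proof extends to $GSBV$: one applies the decay lemma \cite[Lemma 7.14]{AFP} to $T_Mu$ and lets $M\to\infty$, noting that the energy of $u-T_Mu$ tends to zero on bounded sets. Therefore $K:=\overline{J_w}$ is compact, it is the support of $\HH^{N-1}\res J_w$, and $\HH^{N-1}(K\setminus J_w)=0$.

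Let $O$ be the unbounded component of $\R^N\setminus K$, in which $u$ is harmonic and nonconstant. Testing \eqref{outerinf} with $T_Mu\,{\bf 1}_{\R^N\setminus O}$, we find that $\nabla u=0$ outside $O$. Next, let $K\subset B_L$ and $M>\max_{\p B_L}|u|$. Testing with $T_1(u-T_Mu){\bf 1}_{B_L}$, we find that $\nabla u=0$ in $B_L\cap\{M<|u|<M+1\}$, so that $|u|\leq M$ in $O\cap B_L$.

We replace $u$ by $u{\bf 1}_O$. This does not change the gradient, and it will turn out that $O$ has full measure. By \eqref{profile}, the jump set cannot lose area, so $K=\p O$. Now $w\in SBV_{\rm loc}$, the measure $\beta:=D^jw$ is finite, and $\Delta w=\dive\beta$. Subtracting a constant, $w$ is the Newtonian potential of $\dive\beta$. Its leading term at infinity is the dipole of moment $\beta(\R^N)$, which is nonzero by \eqref{dipole}.
\vskip3pt

\noindent{\it Step 2: reduction to the axisymmetric case.} We use the reflection method of Lopes \cite{Lopes} and Mari\c s \cite{Maris}. The measure $e_N\cdot\beta$ does not charge hyperplanes parallel to $e_N$. For each unit vector $n\perp e_N$, there is thus a hyperplane orthogonal to $n$ which bisects it. The two functions obtained by even reflection of $w$ across this hyperplane have the same moment $I$ as $w$, and their mean value of $E+A$ is at most that of $w$. They are therefore normalized extremals, and in particular they are harmonic near infinity. By analyticity, $w$ is symmetric near infinity with respect to the hyperplane.

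Choose the origin on the hyperplanes corresponding to $e_1,\dots,e_{N-1}$. Then $w(-x',x_N)=w(x)$ near infinity. All the other hyperplanes contain the origin, since otherwise $w$ would be periodic near infinity. Thus $w$ is axisymmetric near infinity.

For $\omega\in\mathbf S^{N-2}$, set $w^\omega(x):=w(|x'|\omega,x_N)$. We claim that almost every $w^\omega$ is a normalized extremal. For $N=2$, these are the two reflections above. Let $N\geq3$. By slicing, $w^\omega\in\X$ for a.e.\ $\omega$, and the mean value of $(E+A)(w^\omega)$ is at most $(E+A)(w)$. The angular derivatives of $w$ vanish in $O$ by analyticity, and outside $O$ because $\nabla w=-e_N$ there. By Fubini's theorem, $\nabla w^\omega$ is divergence free away from the axis, hence everywhere since the axis has zero capacity. So $I(w^\omega)$ is determined by the behavior at infinity, and $I(w^\omega)=I(w)$. The claim follows from \eqref{profile}.

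Suppose that the proposition is known for axisymmetric extremals. Then each $w^\omega$ is a vertical translate of some $w_R$. As they all agree near infinity, they coincide, and they are equal to $w$. We may thus assume that $w$ is axisymmetric.
\vskip3pt

\noindent{\it Step 3: $K$ is connected.} We use the translation argument of the recent proofs of the planar Mumford-Shah conjecture \cite{Deangelis,OpenAI}, in the form given in \cite{OpenAI}. Suppose that $K$ is the disjoint union of nonempty compact sets $K_1$ and $K_2$. Let $\beta_i:=\beta\res K_i$, and let $z_i\in\X$ be the Newtonian potential of $\dive\beta_i$, so that $w=z_1+z_2$. For small $\tau\in\R^N$, the function $w^\tau:=z_1(\cdot-\tau)+z_2$ has the same $I$ and $A$ as $w$. Since $\nabla z_2$ is divergence free,
$$E(w^\tau)=E(z_1)+E(z_2)-2\int\nabla z_2(x+\tau)\cdot\dd\beta_1(x)\,.$$
This function of $\tau$ is harmonic and minimal at $0$, hence constant. So each $w^\tau$ is a normalized extremal.

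Test \eqref{outerinf} for $w^\tau$ with $(\chi z_1)(\cdot-\tau)$, where $\chi$ is smooth and supported near $K_1$. We find that $\int\chi\,\nabla z_2(\cdot+\tau)\cdot\dd\beta_1$ does not depend on $\tau$. Hence $\p_\nu z_2$ is constant near some point of $K_1$, for some unit vector $\nu$. Since $K_1\subset\p O$, the set $K_1$ lies in the unbounded component of $\R^N\setminus K_2$. By analyticity and decay, $z_2$ vanishes in this component. Thus $I(z_1)=I(w)$ and $E(z_1)\leq E(w)$, while $A(z_1)<A(w)$. This contradicts \eqref{profile}.
\vskip3pt

\noindent{\it Step 4: $K$ meets the axis.} For $N=2$, this follows from connectedness and symmetry. Let $N\geq3$, and suppose the contrary. Write $r=|x'|$, and let $\chi\in\C_c^\infty(0,\infty)$ satisfy $\chi(r)=1$ near $K$. Since $\nabla w=O(|x|^{-N})$, the field $\chi(r)r^{1-N}(x',0)$ can be used in the stationarity equation, once the constant tensor ${\rm Id}-2e_N\otimes e_N$ has been subtracted. This gives
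\begin{multline*}
\int\chi'(r)r^{2-N}\big(|\p_Nu|^2-|\p_ru|^2-1\big)\dd x+2(N-2)\int\chi(r)r^{1-N}|\p_ru|^2\dd x\\
+(N-2)\int_Kr^{1-N}|\nu_w\cdot\nabla r|^2\dd\HH^{N-1}=0\,.
\end{multline*}
As $\chi$ increases to $1$, the first term tends to a positive multiple of
$$\int_\R\big(|\p_Nu(0,z)|^2-1\big)\dd z=\int_\R|\p_Nw(0,z)|^2\dd z\geq0\,,$$
where we used that $w$ has no jump on the axis. Hence $\p_rw=0$, which is impossible for a nonzero dipole.
\vskip3pt

\noindent{\it Step 5: conclusion.} Let $\Sigma$ be the meridian section of $K$, and $\Sigma_+:=\Sigma\cap\{r>0\}$. If $V$ is admissible for $\capa(\Sigma)$, the field
$$c:=\Big(V+\frac{r\p_rV}{N-1}\Big)e_N-\frac{\p_zV}{N-1}(x',0)$$
is divergence free and equal to $e_N$ near $K$. An integration by parts gives
$$\int_{\R^N}|c|^2\dd x=\frac{\omega_{N-1}}{N-1}\int_{\{r>0\}}r^N|\nabla V|^2\dd r\dd z\,.$$
As $I(w)=-\int c\cdot\nabla w\dd x$, we deduce that $I(w)^2\leq E(w)\capa(\Sigma)$.

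Define $R$ by $A(w)=\omega_{N-1}R^{N-1}$, so that $\int_{\Sigma_+}r^{N-2}\dd\HH^1=R^{N-1}/(N-1)$. The projection of $\Sigma$ on the $r$-axis is an interval $[0,\rho]$. Hence $\rho\leq R$ and
$$\int_{\Sigma_+}r^{N-1}\dd\HH^1\leq\frac{\rho^N}N+\rho\,\frac{R^{N-1}-\rho^{N-1}}{N-1}\leq\frac{R^N}N\,,$$
the last inequality being strict unless $\rho=R$. By Lemma \ref{lemcap},
$$\frac{I(w)^2}{E(w)}\leq\capa(\Sigma)\leq\kappa\omega_NR^N=\frac{I(w_R)^2}{E(w_R)}\,.$$
Since $w$ is an extremal, equality holds throughout. Thus $\rho=R=\HH^1(\Sigma_+)$, and $\Sigma_+$ is a horizontal segment. After a translation, $K=D_R$. Finally, $\p_Nw_R=-1$ on $D_R$ gives
$$\int\nabla w_R\cdot\nabla w\dd x=I(w)=E(w)=E(w_R)\,,$$
whence $\nabla w=\nabla w_R$ and $w=w_R$.
\end{proof}

\end{document}
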